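\documentclass[english]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\un}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\done}{\hfill$\square$}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Random and free observables beyond CHSH: exact rate, saturation and largest violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random dichotomic observables in dimension $N$ are known to approach the Tsirelson bound of the CHSH inequality as $N\to\infty$. We show that the deficit has exact order $N^{-2}$ and find its limit law. We then prove saturation, with mean deficit $O(N^{-2})$, for every Bell inequality with two dichotomic settings per party and any number of parties. For bipartite correlation inequalities the converse also holds: saturation fails as soon as one party uses a third setting. Finally, we prove a sharp Grothendieck inequality for free observables. Whatever the number of settings, the limiting value of a bipartite correlation inequality is at most $\sqrt2$ times its classical value, and CHSH is the only case of equality.
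\end{abstract}

\maketitle

\section{Introduction}

In answer to the argument of Einstein, Podolsky and Rosen \cite{EPR}, J.~S.~Bell \cite{Bell} showed that measurements on entangled states produce correlations which no local hidden variable model explains. The simplest test is the inequality of Clauser, Horne, Shimony and Holt (CHSH) \cite{CHSH}. Its classical value is $2$, and its quantum value is the Tsirelson bound $2\sqrt2$ \cite{Tsirelson}.

This paper asks how much of a quantum value survives when the observables are drawn at random and only the state is optimized. Violations by random qubit measurements on a fixed state were studied by Y.-C.~Liang et al.\ \cite{LHBR}. In high dimension, Z.~Yin, A.~W.~Harrow, M.~Horodecki, M.~Marciniak and A.~Rutkowski \cite{YHHMR} proved that the norm of the CHSH operator built from Haar-random observables tends almost surely to $2\sqrt2$. They explained this by asymptotic freeness. They suggested a rate $O(1/N)$ and proposed to treat other inequalities, including the Mermin--Ardehali--Belinskii--Klyshko (MABK) family. They also noted that saturation fails for the expression $\sum_i A_i\otimes B_i$ with many settings, which has no quantum violation. More recently, A.~Bluhm, C.~Lancien and I.~Nechita \cite{BLN} proved that two random projections are asymptotically maximally incompatible for a range of ranks. Formulas for the CHSH norm of given projections are studied in \cite{FT,BS}.

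We first find the exact rate. The CHSH deficit has order $N^{-2}$, and its limit law is expressed through the sine kernel (Theorem \ref{thm:rate}). The MABK inequality for $m$ parties is asymptotically saturated if and only if $N\gg\sqrt m$. We then show that random observables saturate \emph{every} Bell inequality with two dichotomic settings per party, with or without marginal terms (Theorem \ref{thm:all}).

The second part allows any number of settings and treats bipartite correlation inequalities. Here random observables reach the Tsirelson bound if and only if each party uses two settings (Theorem \ref{thm:class}). Moreover, their limiting value never exceeds $\sqrt2$ times the classical value, and only CHSH attains this factor (Theorem \ref{thm:groth}). For unrestricted observables the corresponding factor is the Grothendieck constant, which is larger than $1.67$ (see \cite{Saha} for recent bounds). Thus the theorem of \cite{YHHMR} is the unique extremal case of an inequality that holds for all bipartite correlation tests.

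\section{Preliminaries}

A dichotomic observable is a self-adjoint unitary. Let $N=2r$, and let $D$ be the diagonal $N\times N$ matrix with $r$ entries $1$ and $r$ entries $-1$. As in \cite{YHHMR}, a \emph{random observable} is $UDU^\dagger$ with $U$ Haar distributed in $U(N)$. Different settings and different parties use independent unitaries. The shared state may depend on the observables.

By Jordan's lemma, a pair $A_1,A_2$ of random observables is almost surely a direct sum of $r$ qubit pairs
\begin{equation}\label{eq:block}
T_1(\theta)=\cos\tfrac\theta2\,\sigma_z+\sin\tfrac\theta2\,\sigma_x,\qquad
T_2(\theta)=\cos\tfrac\theta2\,\sigma_z-\sin\tfrac\theta2\,\sigma_x,
\end{equation}
with angles $\theta_1,\ldots,\theta_r\in(0,\pi)$. If $\Pi_i=(\un+A_i)/2$, the numbers $\cos^2(\theta_k/2)$ are the nonzero eigenvalues of $\Pi_1\Pi_2\Pi_1$. By B.~Collins \cite[Theorem 2.2]{Collins} they form a Jacobi ensemble with both exponents zero. In other words, the points $x_k=\cos\theta_k$ have joint density proportional to
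\begin{equation}\label{eq:jacobi}
\prod_{j<k}(x_j-x_k)^2\quad\text{on }[-1,1]^r .
\end{equation}
This is a determinantal process. Its kernel $K_r$ is the projection onto the polynomials of degree less than $r$ in $L^2[-1,1]$, and the probability that an interval $I$ contains no point is $\det(\un-K_r)_{L^2(I)}$. By \cite[Theorem 1.1(b)]{KV},
\begin{equation}\label{eq:sine}
\frac1rK_r\Big(\frac ur,\frac vr\Big)\longrightarrow K_{\sin}(u,v)=\frac{\sin(u-v)}{\pi(u-v)}
\end{equation}
uniformly on compact sets. We write $S$ for a positive random variable with
\begin{equation}
\Prob(S>t)=\det(\un-K_{\sin})_{L^2(-t,t)},
\end{equation}
and $S_1,S_2,\ldots$ for independent copies of it.

A bipartite \emph{correlation inequality} is given by a real $n\times n'$ matrix $M$, where $n,n'\ge2$. Its Bell operator is $\sum_{ij}M_{ij}A_i\otimes B_j$. Put $\langle M,C\rangle=\sum_{ij}M_{ij}C_{ij}$. A matrix $C$ is \emph{local} if it is a convex combination of matrices $(\varepsilon_i\delta_j)$ with $\varepsilon_i,\delta_j=\pm1$. The classical and quantum values are
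\begin{equation}\label{eq:values}
\omega_c(M)=\max_{C\text{ local}}\langle M,C\rangle,\qquad
\omega_q(M)=\max_{\|u_i\|,\|v_j\|\le1}\sum_{ij}M_{ij}\langle u_i,v_j\rangle ,
\end{equation}
where the vectors are real. The second formula is Tsirelson's theorem \cite{Tsirelson}, which also shows that $\omega_q(M)$ is attained by dichotomic observables in finite dimension.

\section{A random approach to two settings}

\subsection{The exact rate for the CHSH and MABK inequalities}

For $m\ge2$ parties put $F_l=A^{(l)}_1+iA^{(l)}_2$. The MABK operator, normalized to have Tsirelson bound $1$, is
\begin{equation}
B_m=2^{-m}\Big(e^{-i(m-1)\pi/4}\,F_1\otimes\cdots\otimes F_m+\text{h.c.}\Big).
\end{equation}
For two parties, $2\sqrt2$ times this operator is the CHSH operator $B_{\text{CHSH}}$.

\begin{theorem}\label{thm:rate}
Let all observables be random, and let $\Delta_N=2\sqrt2-\|B_{\text{\rm CHSH}}\|$.
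\begin{enumerate}[{\rm (i)}]
\item For every even $N$ and every $\epsilon>0$, we have $\Prob(\Delta_N>\epsilon)\le2e^{-N^2\epsilon/14}$.
\item For fixed $m\geq 2$, $N^2(1-\|B_m\|)\to\frac12(S_1^2+\cdots+S_m^2)$ in distribution. In particular,
\begin{equation}
N^2\Delta_N\to\sqrt2\,(S_1^2+S_2^2)\ \text{ in distribution},\qquad N^2\,\E\Delta_N\to2\sqrt2\,\E S^2\in(0,\infty).
\end{equation}
\item If $N\to\infty$ and $m/N^2\to\nu\in[0,\infty]$, then $\|B_m\|\to\exp(-\nu\,\E S^2/2)$ in probability.
\end{enumerate}
\end{theorem}

The deficit is therefore smaller by a factor of $N$ than the bound suggested in \cite{YHHMR}. The reason is that the best block \eqref{eq:block} has an angle within about $1/N$ of $\pi/2$, and the loss is quadratic in this error. The following lemma, proved in Appendix A, controls the angles.

\begin{lem}\label{lem:gap}
Let $\xi=\min_k|\cos\theta_k|$.
\begin{enumerate}[{\rm (a)}]
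\item $\Prob(\xi>t)\le e^{-N^2t^2/16}$ for $t\ge0$.
\item For every interval $I\subset[0,\pi]$, $\Prob(\text{no }\theta_k\text{ lies in }I)\le e^{1-N|I|/(2\pi)}$.
\end{enumerate}
\end{lem}

{\it Proof of Theorem \ref{thm:rate}.}
We square the Bell operator, as in \cite{WW,SG}. Let $J_l=\frac i2[A_1^{(l)},A_2^{(l)}]$. Its eigenvalues are $\pm\sin\theta_k^{(l)}$, and
\[
F_lF_l^\dagger=2(\un-J_l),\qquad F_l^\dagger F_l=2(\un+J_l),\qquad F_l^2=i\{A_1^{(l)},A_2^{(l)}\}.
\]
The operator $e^{-i(m-1)\pi/2}\bigotimes_lF_l^2$ is anti-Hermitian, so it cancels against its adjoint. Hence
\[
B_m^2=\bigotimes_l\frac{\un+J_l}2+\bigotimes_l\frac{\un-J_l}2 .
\]
This is a polynomial with nonnegative coefficients in the commuting operators $J_l$. Its largest eigenvalue is obtained by taking the largest eigenvalue $\mu_l=(1-\xi_l^2)^{1/2}$ of each $J_l$, where the $\xi_l$ are independent copies of $\xi$. Thus
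\begin{equation}\label{eq:exact}
\|B_m\|^2=\prod_{l=1}^m\frac{1+\mu_l}2+\prod_{l=1}^m\frac{1-\mu_l}2 .
\end{equation}

For (i), let $\bar\xi=\max(\xi_1,\xi_2)$. By \eqref{eq:exact} and concavity of the square root,
\[
\|B_{\text{CHSH}}\|=2\sqrt{1+\mu_1\mu_2}\ge2\sqrt{2-\bar\xi^2}\ge2\sqrt2-(2\sqrt2-2)\bar\xi^2 .
\]
Now use Lemma \ref{lem:gap}(a) and $16(2\sqrt2-2)<14$.

For (ii), the uniform convergence \eqref{eq:sine} gives convergence of the Fredholm determinants on $(-t,t)$. So $N\xi/2\to S$ in distribution, and by Lemma \ref{lem:gap}(a) all moments converge. Since $(1-\mu_l)/2=\xi_l^2/4+O(\xi_l^4)$, equation \eqref{eq:exact} gives $1-\|B_m\|=\frac18\sum_l\xi_l^2+O(\sum_l\xi_l^4)$. This proves (ii).

For (iii), the second product in \eqref{eq:exact} is at most $\xi_1^2/2$, which tends to zero in probability. The first product is $\exp(-\sum_lY_l)$, where $Y_l=-\ln\frac{1+\mu_l}2=\xi_l^2/4+O(\xi_l^4)$. The sum has mean $(1+o(1))\,m\,\E S^2/N^2$ and variance $O(m/N^4)$. Chebyshev's inequality completes the proof. \done

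\subsection{All inequalities with two settings}

Now consider an arbitrary Bell expression with real coefficients,
\begin{equation}\label{eq:general}
\mathcal B=\sum_{\mathbf x\in\{0,1,2\}^m}\beta_{\mathbf x}\,A^{(1)}_{x_1}\otimes\cdots\otimes A^{(m)}_{x_m},\qquad A_0^{(l)}=\un .
\end{equation}
Let $\omega_q$ and $\Omega$ be the suprema of $\lambda_{\max}(\mathcal B)$ and of $\|\mathcal B\|$ over all dichotomic observables. Thus $\omega_q$ is the Tsirelson bound, and $\Omega$ fixes the scale of the coefficients.

\begin{theorem}\label{thm:all}
For random observables and every expression \eqref{eq:general},
\begin{equation}\label{eq:mean}
0\le\E\big[\omega_q-\lambda_{\max}(\mathcal B)\big]\le\frac{100\,m\,\Omega}{N^2}.
\end{equation}
Moreover, with probability at least $1-m/N^2$, the bound
\begin{equation}\label{eq:uniform}
\omega_q-\lambda_{\max}(\mathcal B)\le180\,m\,\Omega\,\frac{\ln^2N}{N^2}
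\end{equation}
holds for all expressions \eqref{eq:general} simultaneously. In particular, for fixed $m$, almost surely $\lambda_{\max}(\mathcal B)\to\omega_q$ for all of them.
\end{theorem}

So a single random choice of observables serves every inequality. By Theorem \ref{thm:rate}(ii), the bound \eqref{eq:mean} is optimal up to the constant. The proof rests on the fact that a random pair can imitate any qubit pair with very little noise. Let $\Theta=\{\pm\theta_1,\ldots,\pm\theta_r\}+2\pi\mathbb Z$.

\begin{lem}\label{lem:sim}
Let $\theta\in[\theta_-,\theta_+]$, where $\theta_-<\theta_+$ are consecutive points of $\Theta$, and put $\gamma=\theta_+-\theta_-$. There are a channel $\Lambda$ from $\mathbb C^2$ to $\mathbb C^N$ and a number $\eta\in[\cos(\gamma/4),1]$ such that $\Lambda^*(A_i)=\eta\,T_i(\theta)$ for $i=1,2$.
\end{lem}

{\it Proof.}
Conjugating \eqref{eq:block} by $\sigma_z$ changes the sign of the angle, and conjugating by $\sigma_y$ adds $2\pi$ to it. Hence there are isometries $V_\pm:\mathbb C^2\to\mathbb C^N$ with $V_\pm^\dagger A_iV_\pm=T_i(\theta_\pm)$. Both $T_i(\theta)$ are linear in the unit vector $e(\theta)=(\cos\frac\theta2,\sin\frac\theta2)$. Since $\gamma<2\pi$, the ray through $e(\theta)$ meets the chord from $e(\theta_-)$ to $e(\theta_+)$. This chord lies at distance $\cos(\gamma/4)$ from the origin. So $q\,e(\theta_-)+(1-q)\,e(\theta_+)=\eta\,e(\theta)$ for some $q\in[0,1]$ and $\eta\in[\cos(\gamma/4),1]$. Take $\Lambda(\cdot)=qV_-\cdot V_-^\dagger+(1-q)V_+\cdot V_+^\dagger$. \done

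\medskip
{\it Proof of Theorem \ref{thm:all}.}
By the standard reduction to qubits \cite{Masanes}, $\omega_q$ is attained by an $m$-qubit state and pairs \eqref{eq:block} with some angles $\theta^*_1,\ldots,\theta^*_m$. Send each qubit through the channel of Lemma \ref{lem:sim}. This has the same effect on $\mathcal B$ as if party $l$, independently of the others, flipped the signs of both observables with probability $(1-\eta_l)/2$. Any pattern of flips lowers the value by at most $2\Omega$. Therefore
\begin{equation}\label{eq:loss}
\omega_q-\lambda_{\max}(\mathcal B)\le\Omega\sum_l(1-\eta_l)\le\frac\Omega{32}\sum_l\gamma_l^2 .
\end{equation}

Write $\gamma_l=d_-+d_+$, where $d_\pm$ are the distances from $\theta_l^*$ to its two neighbours in $\Theta$. An interval of length $\ell<2\pi$ contains an interval of length $\ell/2$ lying between consecutive multiples of $\pi$. Lemma \ref{lem:gap}(b) thus gives $\Prob(d_\pm>\ell)\le e^{1-N\ell/(4\pi)}$. Integrating, we get $\E d_\pm^2\le5(4\pi/N)^2$ and $\E\gamma_l^2\le320\pi^2/N^2$. Since $10\pi^2<100$, this proves \eqref{eq:mean}.

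If $N<6\ln N$, the right side of \eqref{eq:uniform} is at least $2\Omega$ and there is nothing to prove. Otherwise divide $[0,\pi]$ into $L=\lfloor N/(6\ln N)\rfloor\ge N/(12\ln N)$ equal intervals. For a given party, the probability that one of them contains no angle is at most $Le^{1-N/(2L)}\le N^{-2}$. If every interval contains an angle, all gaps of $\Theta$ are at most $2\pi/L$. Then \eqref{eq:loss} gives \eqref{eq:uniform}, because $18\pi^2<180$. The last claim follows from the Borel--Cantelli lemma. \done

\section{A free approach to more settings}

With three or more settings there is no decomposition into qubits, so we pass to the free limit. Let $G_n=\ast_n\mathbb Z_2$, with generators $g_1,\ldots,g_n$. Let $\lambda(g)|h\rangle=|gh\rangle$ be the left regular representation on $\ell_2(G_n)$. The operators $\lambda(g_i)$ are the \emph{free observables} of \cite{YHHMR}. Define the free value
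\begin{equation}
\omega_f(M)=\Big\|\sum_{ij}M_{ij}\,\lambda(g_i)\otimes\lambda(g_j)\Big\|,
\end{equation}
where the operator acts on $\ell_2(G_n)\otimes\ell_2(G_{n'})$. The next proposition follows from a theorem of S.~Belinschi and M.~Capitaine \cite{BC}; we give the reduction in Appendix B.

\begin{proposition}\label{prop:limit}
For random observables, $\|\sum_{ij}M_{ij}A_i\otimes B_j\|\to\omega_f(M)$ almost surely as $N\to\infty$.
\end{proposition}

Fix optimal vectors $u_i^*,v_j^*$ in \eqref{eq:values}. Let $\alpha_i=\sum_jM_{ij}\langle u_i^*,v_j^*\rangle$ be the contribution of Alice's $i$th setting, and order the settings so that $\alpha_1\ge\cdots\ge\alpha_n$. Put
\[
w=\frac{\alpha_3+\cdots+\alpha_n}{\omega_q(M)},\qquad \rho_n=\frac{2\sqrt{n-1}}n .
\]

\begin{theorem}\label{thm:class}
Suppose that $M$ has no zero row and no zero column. Then all $\alpha_i$ are positive, and
\begin{equation}\label{eq:sandwich}
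\rho_n\rho_{n'}\,\omega_q(M)\le\omega_f(M)\le\sqrt{1-w^2}\;\omega_q(M).
\end{equation}
Consequently, random or free observables saturate the Tsirelson bound of $M$ if and only if $n=n'=2$.
\end{theorem}

The upper bound comes from a trade-off: in any state, the free observables share a fixed budget which limits how well each of them can be correlated with Bob. Put $s(p)=2\sqrt{p(1-p)}$.

\begin{lem}\label{lem:key}
Let $H$ be a Hilbert space and $\psi\in\ell_2(G_n)\otimes H$ a unit vector. There are $p_i\in[0,\frac12]$ with $\sum_ip_i\le1$ such that, for every bounded self-adjoint $X$ on $H$,
\begin{equation}\label{eq:tradeoff}
|\langle\psi|\lambda(g_i)\otimes X|\psi\rangle|\le s(p_i)\,\|(\un\otimes X)\psi\| .
\end{equation}
Hence, for any dichotomic observables $B_j$ on $H$, the matrix $C_{ij}=\langle\psi|\lambda(g_i)\otimes B_j|\psi\rangle$ has the form
\begin{equation}\label{eq:form}
C_{ij}=s(p_i)\langle u_i,v_j\rangle,\qquad\|u_i\|,\|v_j\|\le1,\qquad p_i\in[0,\tfrac12],\qquad\sum_ip_i\le1,
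\end{equation}
with real vectors $u_i,v_j$.
\end{lem}

The proof sorts words by their first letter, a classical device for norm estimates on free groups (see \cite{AO,HP}, and \cite{NP} for the related steering bound $2\sqrt{n-1}$). We combine it with an uncertainty argument for anticommuting observables, in the spirit of \cite{WehnerWinter}.

\medskip
{\it Proof.}
Let $P_i$ be the projection onto the reduced words beginning with $g_i$. The $P_i$ are mutually orthogonal, and $\lambda(g_i)P_i\lambda(g_i)=\un-P_i$. So $Z_i=\un-2P_i$ anticommutes with $\lambda(g_i)$. Write $\langle\cdot\rangle$ for the expectation in $\psi$, and set $p_i=\min\{\langle P_i\rangle,1-\langle P_i\rangle\}$. Then $\sum_ip_i\le1$ and $1-\langle Z_i\rangle^2=s(p_i)^2$.

For real $t$ we have $(\lambda(g_i)\otimes X+tZ_i\otimes\un)^2=\un\otimes X^2+t^2\un$. It follows that
\[
\big(\langle\lambda(g_i)\otimes X\rangle+t\langle Z_i\rangle\big)^2\le\langle\un\otimes X^2\rangle+t^2\qquad\text{for all }t\in\mathbb R .
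\]
The discriminant condition for this quadratic inequality is \eqref{eq:tradeoff}.

Now let $v_j=(\un\otimes B_j)\psi$, and use the real part of the inner product. Apply \eqref{eq:tradeoff} to $X=\sum_jx_jB_j$ with real $x_j$. It shows that $\sum_jx_jv_j\mapsto\sum_jx_jC_{ij}$ is a well-defined functional of norm at most $s(p_i)$. Its representing vector can be written as $s(p_i)u_i$ with $\|u_i\|\le1$. \done

\medskip
The matrices \eqref{eq:form} form a compact set, since the vectors may be taken in $\mathbb R^{n+n'}$. This set is invariant under $C\mapsto-C$. Applying the lemma to each party and taking a limit of nearly optimal states, we obtain a matrix $C$ such that
\begin{equation}\label{eq:opt}
\langle M,C\rangle=\omega_f(M),\quad\text{and both $C$ and $C^T$ have the form \eqref{eq:form}.}
\end{equation}

{\it Proof of Theorem \ref{thm:class}.}
Suppose that $\alpha_i\le0$. Replace $u_i^*$ by a unit vector $e$ orthogonal to all the other vectors, and each $v_j^*$ by $\cos\phi\,v_j^*+\sin\phi\,\sgn(M_{ij})\,e$. For small $\phi>0$ the new value is at least $\omega_q(M)\cos\phi+\sin\phi\sum_j|M_{ij}|>\omega_q(M)$, which is impossible. So all $\alpha_i$ are positive.

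For the upper bound, take $C$ from \eqref{eq:opt} and put $z_i=1-2p_i$. Since $s(p_i)^2+z_i^2=1$, the vectors
\[
s(p_i)u_i\oplus z_iu_i^*,\qquad\cos\phi\,v_j\oplus\sin\phi\,v_j^*
\]
have norm at most one. Inserting them in \eqref{eq:values} and optimizing over $\phi$ gives
\[
\omega_f(M)^2+\Big(\sum_iz_i\alpha_i\Big)^2\le\omega_q(M)^2 .
\]
We have $0\le z_i\le1$ and $\sum_iz_i\ge n-2$. Hence $\sum_iz_i\alpha_i\ge\alpha_3+\cdots+\alpha_n$, as required.

For the lower bound we use Fell's absorption principle and the radial test vectors for Kesten's norm formula \cite{Kesten}. Let $A_i^*,B_j^*$ be optimal dichotomic observables, and let $\pi$ be the representation of $G_n$ with $\pi(g_i)=A_i^*$. The unitary $|g\rangle\otimes v\mapsto|g\rangle\otimes\pi(g)v$ conjugates $\lambda(g_i)\otimes\un$ into $\lambda(g_i)\otimes A_i^*$. The same holds for Bob, so
\[
\omega_f(M)=\Big\|\sum_{ij}M_{ij}\,\lambda(g_i)\otimes A_i^*\otimes\lambda(g_j)\otimes B_j^*\Big\| .
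\]
Let $\zeta_L=\sum_{|g|\le L}(n-1)^{-|g|/2}|g\rangle$, where $|g|$ is the word length. Counting reduced words gives, for each $i$,
\[
\frac{\langle\zeta_L|\lambda(g_i)|\zeta_L\rangle}{\langle\zeta_L|\zeta_L\rangle}=\frac{2L/\sqrt{n-1}}{1+Ln/(n-1)}\longrightarrow\rho_n\qquad(L\to\infty).
\]
Evaluating the operator on the product of two such vectors with the optimal state proves the lower bound.

Finally, $\rho_2=1$, whereas $w>0$ if $n\ge3$. If $n'\ge3$, exchange the parties. \done

\medskip
If all $\alpha_i$ are equal, the upper bound in \eqref{eq:sandwich} is $\rho_n\omega_q(M)$. If in addition $n'=2$, the two bounds agree. As another example, the chained inequality with $n$ settings has equal $\alpha_i$, classical value $2n-2$ and quantum value $2n\cos\frac\pi{2n}$ \cite{Wehner}. So $\omega_f\le4\sqrt{n-1}\cos\frac\pi{2n}$, and for $n\ge5$ large random observables do not violate it in any state.

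\section{The largest violation by random (free) observables}

Theorem \ref{thm:class} compares the free value with the quantum value. We now compare it with the classical value. Say that $M$ is \emph{of CHSH type} if, after deleting zero rows and columns, it is a $2\times2$ matrix whose entries have equal nonzero modulus and a negative product. These are the rescalings and relabellings of the CHSH inequality.

\begin{theorem}\label{thm:groth}
For every nonzero real matrix $M$, of any size,
\begin{equation}\label{eq:groth}
\omega_f(M)\le\sqrt2\,\omega_c(M),
\end{equation}
with equality if and only if $M$ is of CHSH type. Moreover, if Alice uses free observables and Bob uses arbitrary dichotomic observables on a space $H$, then $C/\sqrt2$ is local for the correlation matrix $C$ of every state on $\ell_2(G_n)\otimes H$.
\end{theorem}

J.-L.~Krivine \cite{Krivine} proved that the Grothendieck constant for vectors in a plane is $\sqrt2$. The vectors in \eqref{eq:form} can have any dimension, and the budget $\sum_ip_i\le1$ takes the place of planarity. We follow Krivine's idea of applying a sine to the correlations before Gaussian rounding. The new step is to split this sine into a linear part and a remainder, and to pay for the remainder from the budget. Set
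\begin{equation}
a=\frac\pi4,\qquad c=\frac\pi{2\sqrt2},\qquad
b(p)=\begin{cases}3p^2,&0\le p\le\frac13,\\[2pt]\frac12-\frac32(1-2p)^2,&\frac13\le p\le\frac12.\end{cases}
\end{equation}
We need two scalar lemmas, proved in Appendices C and D.

\begin{lem}\label{lem:budget}
If $p_i\in[0,\frac12]$ and $\sum_ip_i\le1$, then $\sum_ib(p_i)\le1$.
\end{lem}

\begin{lem}\label{lem:sine}
For every $p\in[0,\frac12]$ there is $k(p)\in[0,1]$ such that
\begin{equation}\label{eq:sineapprox}
\max_{|\tau|\le1}\big|\sin\big(c\,s(p)\,\tau\big)-a\,k(p)\,\tau\big|\le(1-a)\sqrt{b(p)} .
\end{equation}
The inequality is strict if $0<p<\frac12$.
\end{lem}

{\it Proof of Theorem \ref{thm:groth}.}
Let $C$ have the form \eqref{eq:form}. Define a matrix $Q$ by
\begin{equation}\label{eq:split}
\sin(c\,C_{ij})=a\,k(p_i)\langle u_i,v_j\rangle+(1-a)\,Q_{ij}.
\end{equation}
By the two lemmas, each column $Q_j\in\mathbb R^n$ satisfies $\|Q_j\|^2\le\sum_ib(p_i)\le1$. Let $e_1,\ldots,e_n$ be the standard basis of $\mathbb R^n$. The vectors
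\[
\hat u_i=\sqrt a\,k(p_i)\,u_i\oplus\sqrt{1-a}\,e_i,\qquad
\hat v_j=\sqrt a\,v_j\oplus\sqrt{1-a}\,Q_j
\]
have norm at most one, and $\langle\hat u_i,\hat v_j\rangle=\sin(c\,C_{ij})$. We make them unit vectors by giving each one an extra coordinate of its own. Let $\chi$ be a standard Gaussian vector. Since $|c\,C_{ij}|\le c<\pi/2$, Grothendieck's identity gives
\begin{equation}
\E\big[\sgn\langle\chi,\hat u_i\rangle\,\sgn\langle\chi,\hat v_j\rangle\big]=\frac2\pi\arcsin\langle\hat u_i,\hat v_j\rangle=\frac{C_{ij}}{\sqrt2}.
\end{equation}
So $C/\sqrt2$ is local. With Lemma \ref{lem:key} this proves the last claim for pure states, and convexity extends it to mixed states. With \eqref{eq:opt} it proves \eqref{eq:groth}.

If $M$ is of CHSH type, equality follows from Proposition \ref{prop:limit} and Theorem \ref{thm:rate}. Conversely, suppose that equality holds, and take $C$ from \eqref{eq:opt}. Then $(1+\epsilon)C/\sqrt2$ is not local for any $\epsilon>0$.

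If some $p_i$ lay in $(0,\frac12)$, all columns of $Q$ would have norm strictly less than one. For small $\epsilon$ this would remain true with $(1+\epsilon)C$ on the left of \eqref{eq:split}, and the construction would show that $(1+\epsilon)C/\sqrt2$ is local. So every $p_i$ is $0$ or $\frac12$, and $C$ has at most two nonzero rows. The same argument applies to $C^T$. Thus $C$ is supported on a $2\times2$ block.

A $2\times2$ matrix with entries in $[-1,1]$ is local if it satisfies the eight CHSH inequalities \cite{Fine}. It stays local when padded with zeros, because the other outcomes can be independent fair signs. The entries of $C/\sqrt2$ have modulus less than one, so one CHSH inequality must be tight. After permuting settings and changing signs, we have $C_{11}+C_{12}+C_{21}-C_{22}=2\sqrt2$. Equality in $\|v_1+v_2\|+\|v_1-v_2\|\le2\sqrt2$ forces $v_1,v_2$ to be orthonormal, and then $s(p_{1,2})u_{1,2}=(v_1\pm v_2)/\sqrt2$. Therefore
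\[
\frac C{\sqrt2}=\frac12\begin{pmatrix}1&1\\1&-1\end{pmatrix}\oplus0 .
\]
This is the uniform average of $(\varepsilon_i\delta_j)$ over all sign vectors satisfying
\[
\varepsilon_1=\delta_1=\delta_2\qquad\text{or}\qquad\varepsilon_2=\delta_1=-\delta_2 .
\]
The average attains $\omega_c(M)$, so each of these sign choices attains it. Flipping an unconstrained $\varepsilon_i$ must therefore leave the value unchanged. For $i\ge3$ this gives $(M\delta)_i=0$ for all $\delta$, so row $i$ vanishes. It also gives $(M\delta)_2=0$ whenever $\delta_1=\delta_2$, and $(M\delta)_1=0$ whenever $\delta_1=-\delta_2$. Hence the first two rows are $t(1,1,0,\ldots,0)$ and $t'(1,-1,0,\ldots,0)$. The two families of sign choices have values $2t$ and $2t'$, so $t=t'=\omega_c(M)/2$. \done

\medskip
With three or more parties, general observables can violate full correlation inequalities by unbounded factors \cite{PWPVJ}. Free observables were proposed in \cite{YHHMR} as a possible source of explicit violations. For a fixed number of parties they cannot produce unbounded ones of this kind.

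\begin{corollary}
For $m\ge2$ parties and any numbers of settings, the norm of $\sum M_{i_1\ldots i_m}\lambda(g_{i_1})\otimes\cdots\otimes\lambda(g_{i_m})$, with $M$ real, is at most $2^{m-3/2}$ times its classical value.
\end{corollary}

{\it Proof.}
Since $\sum_is(p_i)^2\le4$, inequality \eqref{eq:tradeoff} and Cauchy--Schwarz recover the Haagerup--Pisier estimate \cite{HP} $\|\sum_i\lambda(g_i)\otimes X_i\|\le2\|\sum_iX_i^2\|^{1/2}$ for self-adjoint $X_i$. The operator $\sum_iX_i^2$ is the average of $(\sum_i\varepsilon_iX_i)^2$ over signs. So one party can be replaced by signs at the cost of a factor $2$. Do this $m-2$ times and apply Theorem \ref{thm:groth}. \done

\section{Conclusions}

Random observables saturate all Bell inequalities with two dichotomic settings per party. The mean relative deficit is $O(m/N^2)$, and the CHSH and MABK inequalities show that this order is exact. Among bipartite correlation inequalities there are no other cases of saturation. The best possible ratio to the classical value is $\sqrt2$, and only CHSH attains it.

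As in \cite{YHHMR}, the positive results need a state adapted to the observables. The upper bounds hold for every state. Two questions remain open here. The first is whether Theorems \ref{thm:class} and \ref{thm:groth} have analogues for inequalities with marginal terms or with more outcomes. The second is the exact value of the largest free violation for $m\ge3$ parties, which for full correlation inequalities lies between the MABK factor $2^{(m-1)/2}$ and $2^{m-3/2}$.

\section*{Appendix}
\setcounter{subsection}{0}

\subsection{Proof of Lemma \ref{lem:gap}}

(a) We may assume $t<1$. By \eqref{eq:jacobi} and Andr\'eief's identity,
\[
\Prob(\xi>t)=\frac{\det H(t)}{\det H(0)},\qquad H(t)_{jk}=\int_{t<|x|<1}x^{j+k}\,dx,\quad0\le j,k<r .
\]
Entries with $j+k$ odd vanish, so $H(t)$ splits into a block with even indices and a block with odd indices. Since $0\le H(t)\le H(0)$, the odd block contributes a ratio of at most one. The even block has size $h=\lceil r/2\rceil$. After substituting $y=x^2$, its determinant is
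\[
\frac1{h!}\int_{[t^2,1]^h}\prod_{j<k}(y_j-y_k)^2\prod_jy_j^{-1/2}\,dy .
\]
Put $y_j=t^2+(1-t^2)y_j'$. The squared Vandermonde determinant and the Jacobian together give the factor $(1-t^2)^{h^2}$, and $y_j^{-1/2}\le(y_j')^{-1/2}$. Hence $\Prob(\xi>t)\le(1-t^2)^{h^2}\le e^{-N^2t^2/16}$.

(b) For $0\le K\le\un$ we have $\det(\un-K)\le e^{-\Tr K}$. So it is enough to show that the expected number of angles in $I$ is at least $r|I|/\pi-1$.

Let $\varphi(x)=\ln\frac{1+x}{1-x}$. For $|t|\le\frac12$, multiply the density \eqref{eq:jacobi} by $\prod_ke^{t\varphi(x_k)}$ and normalize. The result is again a determinantal process with a real projection kernel $K^{(t)}$. Let $n_t(\theta)$ be its expected number of angles in $[0,\theta]$, and let $f$ be the indicator of $[\cos\theta,1]$. The covariance formula for projection kernels gives
\[
\frac{d}{dt}n_t(\theta)=\mathrm{Cov}_t\Big(\sum_kf(x_k),\sum_k\varphi(x_k)\Big)
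=\frac12\iint\big(f(x)-f(y)\big)\big(\varphi(x)-\varphi(y)\big)K^{(t)}(x,y)^2\,dx\,dy .
\]
This is nonnegative because $f$ and $\varphi$ are nondecreasing. Hence $n_{-1/2}\le n_0\le n_{1/2}$.

For $t=\frac12$, the orthonormal functions in the variable $\theta$ are $\sqrt{2/\pi}\cos(k+\frac12)\theta$ with $0\le k<r$. For $t=-\frac12$, the cosines become sines. Therefore
\[
n_{\pm1/2}(\theta)=\frac{r\theta\pm\Psi(\theta)}\pi,\qquad
\Psi(\theta)=\sum_{k=0}^{r-1}\frac{\sin(2k+1)\theta}{2k+1}=\int_0^\theta\frac{\sin2ru}{2\sin u}\,du .
\]
We have $\Psi(\pi-\theta)=\Psi(\theta)$. On $[0,\pi/2]$ the arches of the integrand alternate in sign and decrease in area. The first arch has width $\pi/(2r)$ and height at most $r$, so $|\Psi|\le\pi/2$. Thus $|n_0(\theta)-r\theta/\pi|\le\frac12$. Applying this at both ends of $I$ proves the claim. \done

\subsection{Proof of Proposition \ref{prop:limit}}

We use the following statement \cite[Theorem 1]{BC}. Let $\mathbf X$ and $\mathbf Y$ be independent tuples of independent normalized $r\times r$ GUE matrices. Let $\mathbf s$ and $\mathbf t$ be free semicircular systems, generating $C^*$-algebras $\mathcal S$ and $\mathcal T$. Then almost surely, for every noncommutative polynomial $P$,
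\begin{equation}\label{eq:BC}
\|P(\mathbf X\otimes\un,\un\otimes\mathbf Y)\|\longrightarrow\|P(\mathbf s\otimes\un,\un\otimes\mathbf t)\|_{\mathcal S\otimes_{\min}\mathcal T}.
\end{equation}

Let $\Gamma_i$ be independent $2r\times r$ matrices with independent centered complex Gaussian entries of variance $1/r$. Put $W_i=\Gamma_i\Gamma_i^\dagger$. The range of $W_i$ is a uniformly distributed subspace of dimension $r$. So we may realize $A_i$ as $2\Pi_i-\un$, where $\Pi_i$ projects onto this range. The smallest nonzero eigenvalue of $W_i$ tends to $(\sqrt2-1)^2>\frac1{10}$ \cite{BY}. Fix a continuous real function $f$ with $f(0)=-1$ and $f=1$ on $[\frac1{10},\infty)$. Then almost surely $A_i=f(W_i)$ for large $r$.

Each of the two square blocks of $\Gamma_i$ has the form $(X+iX')/\sqrt2$, with independent GUE matrices $X,X'$. Hence $W_i$ is a polynomial in GUE matrices with $2\times2$ matrix coefficients. Let $w_i\in M_2(\mathcal S)$ be the same polynomial in $\mathbf s$, and put $a_i=f(w_i)$. Define $b_j\in M_2(\mathcal T)$ in the same way for Bob.

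Along any subsequence, \eqref{eq:BC} defines an injective $*$-homomorphism from $\mathcal S\otimes_{\min}\mathcal T$ into $\prod_rM_{r^2}/\bigoplus_rM_{r^2}$. It remains injective, and hence isometric, after tensoring with $M_2\otimes M_2$. It also commutes with continuous functional calculus. Therefore the $a_i$ and $b_j$ are self-adjoint unitaries, and
\[
\Big\|\sum_{ij}M_{ij}A_i\otimes B_j\Big\|\longrightarrow\Big\|\sum_{ij}M_{ij}\,a_i\otimes b_j\Big\|_{\min}.
\]
Approximating $f$ by polynomials shows that the joint moments of the $a_i$ are the limits of those of the $A_i$. By asymptotic freeness \cite[Lemma 2]{YHHMR}, every nonempty reduced word in the $a_i$ has trace zero. The trace on $M_2(\mathcal S)$ is faithful, so $a_i\mapsto\lambda(g_i)$ extends to an isomorphism of the generated $C^*$-algebras. The same is true of the $b_j$. The minimal tensor norm is unchanged by passing to subalgebras, so the limit is $\omega_f(M)$.

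Finally, the norm is a Lipschitz function of the Haar unitaries in the Hilbert--Schmidt metric, with a constant depending only on $M$. By concentration on products of unitary groups \cite{MM}, it deviates from its mean by more than $t$ with probability at most $2e^{-\kappa Nt^2}$, where $\kappa=\kappa(M)>0$. So the convergence is almost sure however the different dimensions are coupled. \done

\subsection{Proof of Lemma \ref{lem:budget}}

At most two of the $p_i$ exceed $\frac13$.

{\it Case 1: none does.} Then $\sum_i3p_i^2\le\sum_ip_i\le1$.

{\it Case 2: only $p_1=\frac13+t$ does.} Here $0<t\le\frac16$ and $b(p_1)=\frac13+2t-6t^2$. The other $p_i$ lie in $[0,\frac13]$ and sum to at most $\frac23-t$. By convexity, $\sum_{i>1}3p_i^2\le\frac13+3(\frac13-t)^2=\frac23-2t+3t^2$. The total is at most $1-3t^2$.

{\it Case 3: $p_1$ and $p_2$ do.} Put $z_i=1-2p_i$. The other $p_i$ sum to at most $(z_1+z_2)/2$. Hence
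\[
\sum_{i>2}3p_i^2\le\tfrac34(z_1+z_2)^2\le\tfrac32(z_1^2+z_2^2)=1-b(p_1)-b(p_2).
\]
This proves the lemma. \done

\subsection{Proof of Lemma \ref{lem:sine}}

For $p=0$ take $k(p)=0$. For $p>0$ put $x=c\,s(p)=\pi\sqrt{p(1-p)/2}$. This increases with $p$, equals $\pi/3$ at $p=\frac13$, and stays below $\pi/2$. Choose $k(p)$ so that $a\,k(p)=\min\{a,\sin x\}$. The error
\[
R(\tau)=\sin(x\tau)-a\,k(p)\,\tau
\]
is odd. On $[0,1]$ it is concave and nonnegative at both ends, hence nonnegative. So we only need to bound it from above on $[0,1]$.

{\it Case 1: $\sin x\le a$.} Then $p<\frac13$, since $\sin\frac\pi3>\frac\pi4$. The function $\sin t+t^3/6$ is convex for $t\ge0$ and vanishes at $0$. Therefore
\[
R(\tau)=\sin(x\tau)-\tau\sin x\le\frac{x^3}6(\tau-\tau^3)\le\frac{x^3}{9\sqrt3}\le\frac{\pi^3}{96\sqrt2}\,p<0.23\,p ,
\]
where we used $p^{1/2}(1-p)^{3/2}\le3\sqrt3/16$. The right side of \eqref{eq:sineapprox} is $\sqrt3(1-a)p>0.37\,p$, so this case is done.

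In the remaining cases $\sin x>a$ and $k(p)=1$. Put $y=a/x=(8p(1-p))^{-1/2}<1$. Then
\[
R(\tau)\le\Phi(y):=\max_{0\le t\le\pi/2}(\sin t-yt)=\sqrt{1-y^2}-y\arccos y .
\]
The function $\Phi$ is convex, and $\Phi'(y)=-\arccos y$. The values $p=\frac12$ and $p=\frac13$ correspond to $y=1/\sqrt2$ and $y=\frac34$. Using $\sqrt7/4<0.662$ and $\arccos\frac34>0.72$, we find
\begin{equation}\label{eq:ends}
\Phi\Big(\frac1{\sqrt2}\Big)=\frac{1-a}{\sqrt2},\qquad\Phi\Big(\frac34\Big)<0.122<\frac{1-a}{\sqrt3}.
\end{equation}

{\it Case 2: $\frac13\le p\le\frac12$.} Here $1/\sqrt2\le y\le\frac34$ and $b=\frac3{4y^2}-1$. Thus
\[
\frac{d}{dy}\sqrt b=-\frac3{2\sqrt{y^4(3-4y^2)}} .
\]
The function $y^4(3-4y^2)$ decreases for $y\ge1/\sqrt2$, so $\sqrt b$ is concave in $y$. Hence $(1-a)\sqrt b-\Phi$ is concave. By \eqref{eq:ends} it is zero at $y=1/\sqrt2$ and positive at $y=\frac34$. It is therefore positive on $(1/\sqrt2,\frac34]$.

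{\it Case 3: $p\le\frac13$ and $\sin x>a$.} These values of $p$ form an interval with right endpoint $\frac13$. Put $\vartheta=\arccos y$, so that $0<\vartheta\le\arccos\frac34$. Since $\tan\vartheta/\vartheta$ is increasing,
\[
\frac{\Phi(y)}{y\vartheta}=\frac{\tan\vartheta}\vartheta-1\le\frac{\Phi(3/4)}{\frac34\arccos\frac34}<\frac{0.122}{0.54}<\frac14 .
\]
Also $\frac{1-2p}{2(1-p)}\ge\frac14$ for $p\le\frac13$. Hence
\[
\frac{d\ln\Phi}{d\ln p}=\frac{y\vartheta}{\Phi(y)}\cdot\frac{1-2p}{2(1-p)}>1,
\]
and $\Phi/p$ increases with $p$ on this interval. By \eqref{eq:ends},
\[
\Phi(y)\le3p\,\Phi(3/4)<\sqrt3\,(1-a)\,p=(1-a)\sqrt{b(p)} .
\]
This completes the proof. \done

\end{document}
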